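# Cleaning is exponential and guarding is quasi-polynomial in the modal μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case cost of two normal forms of the modal μ-calculus, up to logical equivalence and without complexity assumptions. There are formulas of closure-size $O(n)$ all of whose clean equivalents have size $2^{\Omega(n)}$. The worst-case closure-size of a smallest guarded equivalent is $n^{\Theta(\log n/\log\log n)}$. Along the way we show that the monotone circuit complexity of parity games is also $n^{\Theta(\log n/\log\log n)}$.

## 1. Introduction

### Previous results

Kupke, Marti and Venema [KMV] showed that μ-calculus formulas, measured by closure-size, correspond linearly to *parity formulas*, with alternation depth corresponding to index. They then studied two normal forms that break this correspondence.

**Cleaning.** A formula is *tidy* if no variable is both free and bound. It is *clean* if, in addition, each bound variable has a unique binding subformula. Subformula-size is defined through clean formulas.

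Building on Bruse, Friedmann and Lange [BFL], [KMV, §8] gives formulas of closure-size $O(n)$ whose clean *alphabetic variants* all have size at least $2^n$. This leaves open whether a different, logically equivalent clean formula can be small. For that question [BFL] show that a polynomial-time translation would solve parity games in polynomial time.

**Guarding.** Every parity formula of size $n$ has a strongly guarded equivalent of size $2^{O(n)}$ and no larger index [KMV, Theorem 5]. A polynomial-time guarded transformation would solve parity games in polynomial time ([BFL], [KMV, Theorem 6]). Whether polynomial size suffices is left open there and in [KMV2].

Polynomial-time algorithms for parity games have now been announced; see Comin [Co], who refines a method due to OpenAI. The two conditional results therefore no longer indicate any lower bound. We do not use these algorithms.

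### New results

**Theorem A.** Over a fixed finite set of proposition letters there are tidy formulas $\varphi_n$, of closure-size $O(n)$ and alternation depth at most 2, such that every clean formula logically equivalent to $\varphi_n$ has $2^{\Omega(n)}$ bound variables. Hence its subformula-size and its closure-size are both $2^{\Omega(n)}$.

This strengthens the separation in [KMV] from alphabetic equivalence to logical equivalence. The exponential growth of the translations in [BFL, KMV] is thus unavoidable.

**Theorem B.**

1. Every parity formula of size $n$ can be transformed, in time $n^{O(\log n/\log\log n)}$, into an equivalent strongly guarded parity formula of no larger index.
2. For all large $n$ there is a parity formula of size at most $n$, with one proposition letter, all of whose guarded equivalents have size $n^{\Omega(\log n/\log\log n)}$.

The same size bounds hold for guarding tidy formulas, with closure-size and alternation depth in place of size and index.

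Theorem B rests on a result about circuits. A *parity circuit* is a finite parity game with a start node, in which some dead ends are labelled by input variables. Player ∃ wins at such a node iff the variable is 1. The winner from the start node is a monotone Boolean function of the inputs. Acyclic parity circuits are ordinary monotone circuits.

**Theorem C.** Every parity circuit with $n$ nodes can be transformed into an equivalent monotone circuit in time $n^{O(\log n/\log\log n)}$. For all large $n$, some parity circuit with at most $n$ nodes requires monotone circuits of size $n^{\Omega(\log n/\log\log n)}$.

The best previous upper bound I know of is $n^{O(\log n)}$, obtained from universal trees [JL, ANP]. Universal trees cannot give a better one [CDF].

We do not settle the cost of guarding when both input and output must be clean.

**Sources of ideas.** The doubling argument in §4 is in the spirit of [EZ, CFT], and a related semantic lower bound on the number of variables appears in [BGL]. Section 5 uses Razborov's view of circuits as communication protocols with a decreasing potential [Ra]. Section 6 adapts lifted pebbling [RM, GGKS], finite limits [Juk], and a rectangle-deletion argument from [IW]. The versions of these arguments that we need are proved here.

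## 2. Preliminaries

In a parity game a player who cannot move loses. Player ∃ wins an infinite play iff the largest priority seen infinitely often is even. These games are positionally determined [EJ].

A *parity formula* is a finite graph of out-degree at most 2 with an initial node. Its size is its number of nodes. Nodes are labelled by atoms (literals, ⊤, ⊥), by ∨ or ∧, by ◇ or □, or by a silent label. Some nodes, called *states*, carry a priority $\Omega(v)$, and every cycle contains a state. Truth is defined by the usual evaluation game on pairs (node, point), where non-states count as having priority 0.

A *cluster* is a strongly connected component. The *index* is the greatest length of a sequence of states in one cluster whose priorities increase and alternate in parity. The formula is *guarded* if every cycle contains a modal node. It is *strongly guarded* if every nonempty path from a state to a state contains a modal node after its first node.

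We use the following results of [KMV].

**Fact 1** (Theorems 2 and 3, and §10). A tidy formula of closure-size $n$ and alternation depth $d$ has an equivalent parity formula of size $n$ and index at most $d$. A parity formula of size $n$ and index $d$ has an equivalent tidy formula of closure-size at most $2n$ and alternation depth at most $d$. Both translations preserve guardedness.

**Fact 2** (Theorem 1 and §8). A clean formula is equivalent to a parity formula consisting of its subformula dag and one *back edge* leaving each bound variable. For every back edge $(v,u)$, every dag path from the root to $v$ passes through $u$. The closure-size of a clean formula is at least its number of bound variables.

By Fact 1 we may work with parity formulas throughout.

**Progress measures.** Let the priorities lie in $\{0,\dots,d\}$. Let $W$ consist of the vectors $(a_0,\dots,a_d)$ of countable ordinals, together with a top element ∞. Vectors are ordered lexicographically, with coordinate $d$ most significant.

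Write $a|_p$ for $a$ with the coordinates below $p$ set to zero, and $e_p$ for the $p$-th unit vector. Put $\operatorname{lift}_p(a)=a|_p$ for even $p$, $\operatorname{lift}_p(a)=a|_p+e_p$ for odd $p$, and $\operatorname{lift}_p(\infty)=\infty$. These maps are monotone. A *measure* is a map σ from positions to $W$ such that

$$\sigma(z)\ \ge\ \operatorname{lift}_{\Omega(z)}\Big(\operatorname*{opt}_{z\to z'}\sigma(z')\Big).\tag{1}$$

Here opt is min at ∃'s positions and max at ∀'s, with $\min\emptyset=\infty$ and $\max\emptyset=0$.

**Fact 3** [EJ, Wa, Jur]. Player ∃ wins from every position at which some measure is not ∞. In a countable game there is a measure that is not ∞ anywhere on her winning region. If the game has $n$ positions, its vectors can be taken with entries at most $n$ and supported on odd coordinates. The symmetric statements hold for ∀, with the parities exchanged.

## 3. A positivity lemma

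An arbitrary equivalent formula may use negative information about the successors of a point. The following lemma removes this difficulty from both of our lower bounds on formulas.

Fix a proposition letter $\mathsf{hub}$. A *template* is a countable Kripke structure Γ with a root $o$, in which $\mathsf{hub}$ is false everywhere. Take further points $t_0,t_1,\dots$ at which only $\mathsf{hub}$ is true. For $U\subseteq\Gamma$ and $i<j$, *attaching* $\Gamma(U;i,j)$ means adding a fresh copy of Γ with the following edges:

- from $t_j$ to its root;
- from each point of $U$ to $t_j$;
- from each point outside $U$ to $t_i$.

Fix a finite nonempty family of *good* subsets of Γ. Let $\mathbb S$ consist of the points $t_j$, with $\Gamma(U;i,j)$ attached for all good $U$ and all $i<j$. Let $B$ be a parity formula with node set $V$ that holds at every $t_j$ in $\mathbb S$. Call $U$ *bad* if, for all $i<j$, attaching $\Gamma(U;i,j)$ to $\mathbb S$ makes $B$ false at $t_j$.

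Given $\lambda\le\lambda'$ in $W^V$, ordered pointwise, define $\sigma_U$ as follows. Give each $\gamma\in\Gamma$ an extra successor $\hat\gamma$, its *exit*. Set $\sigma_U(v,\hat\gamma)=\lambda'(v)$ if $\gamma\in U$, and $\sigma_U(v,\hat\gamma)=\lambda(v)$ otherwise. On $V\times\Gamma$ let $\sigma_U$ be the least solution of (1). By Knaster–Tarski it exists, satisfies (1) with equality, and is monotone in $U$.

**Lemma 4.** One can choose $\lambda\le\lambda'$ so that for every bad $U$ there is $v\in V$ with

$$\sigma_U(v,o)\ >\ \theta(v):=\max_{U'\text{ good}}\sigma_{U'}(v,o).$$

*Proof.* Take a measure σ for $B$ on $\mathbb S$ that is not ∞ on ∃'s winning region. A finite product of well-orders is a well-quasi-order (Dickson's lemma). So there are $i<j$ with
$$\lambda:=\sigma(\cdot,t_i)\le\sigma(\cdot,t_j)=:\lambda'.$$
For good $U'$, leastness gives $\sigma_{U'}\le\sigma$ on the copy $\Gamma(U';i,j)$.

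Suppose $\sigma_U(v,o)\le\theta(v)$ for all $v$. Attach $\Gamma(U;i,j)$ and extend σ by $\sigma_U$. Condition (1) holds at the new positions.

The only old positions that gain a successor are the modal positions at $t_j$. The new successor has value at most that of some old successor, so neither the maximum nor the minimum increases. Thus we still have a measure, $B$ still holds at $t_j$, and $U$ is not bad. ∎

## 4. Proof of Theorem A

It suffices to treat large squares $n$. By [GG] there is a constant $0<\gamma_0\le1$ and, for each such $n$, a family Σ of eight permutations of $[n]$, closed under inverses, with the following property. In the graph $H$ with edges $\{s,s\cdot a\}$ for $a\in\Sigma$, every set $S$ of at most $n/2$ vertices has at least $\gamma_0|S|$ neighbours outside $S$. In particular $H$ is connected.

Put $\varepsilon=\gamma_0/5$. If $|Z|\le\varepsilon n$, then $H-Z$ has a component $\beta(Z)$ with more than $n/2$ vertices. Otherwise some union of components would have size between $n/4$ and $n/2$, forcing $|Z|\ge\gamma_0n/4$. Note that $Z\subseteq Z'$ implies $\beta(Z')\subseteq\beta(Z)$.

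Use the letters $\mathsf{hub}$ and $q_a$ for $a\in\Sigma$. Consider the parity formula with initial node $X$ given by

$$X=\Box Y_1,\qquad Y_s=\Box\Big((\mathsf{hub}\wedge X_s)\vee\bigvee_{a\in\Sigma}(q_a\wedge Y_{s\cdot a})\Big).$$

Here $X_1$ stands for $X$, and $X_s$ stands for ⊤ when $s\ne1$. The node $X$ has priority 1 and all other nodes have priority 0. The size is $O(n)$ and the index is 2. Let $\varphi_n$ be its translation under Fact 1.

Let $B$, with node set $V$, be obtained by Fact 2 from any clean formula equivalent to $\varphi_n$. Every cycle of $B$ contains a bound variable. So it suffices to find $2^{\Omega(n)}$ disjoint cycles in $B$.

### Tracks

Let Γ be the tree $\Sigma^*$. A word ending in $a$ satisfies just $q_a$, and the root is assigned an arbitrary letter. Put $L_s=\{w:s\cdot w=1\}$ and $\overline{L_s}=\Sigma^*\setminus L_s$. The sets $L_s$ are pairwise disjoint, because words act as permutations.

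Let $\overline{L_1}$ be the only good set. In $\mathbb S$, each return to $X$ in the evaluation of the displayed formula happens at a point $t_i$ of smaller index. So $\varphi_n$ holds at every $t_j$. For $w\in L_1$ the set $\{w\}$ is bad, since ∀ can follow $w$ and return to $(X,t_j)$ forever.

Apply Lemma 4 to $B$. The value $\sigma_U(v,w)$ depends only on $v$, the letter $a$ at $w$, and the residual $w^{-1}U=\{w':ww'\in U\}$. Write it as $\tau(v,a,w^{-1}U)$. The map τ is monotone in its last argument. Call $s$ a *track* of $v$ if

$$\tau(v,a,L_s)>\tau(v,a,\overline{L_s})\quad\text{for some }a\in\Sigma.$$

Each node has at most eight tracks. Indeed, two tracks $s\neq s'$ with the same $a$ would give, omitting $v$ and $a$,
$$\tau(L_s)>\tau(\overline{L_s})\ge\tau(L_{s'})>\tau(\overline{L_{s'}})\ge\tau(L_s).$$

A path in $B$ *traces* a walk $s_0\dots s_\ell$ in $H$ if it can be cut into $\ell+1$ nonempty consecutive blocks such that $s_i$ is a track of every node in block $i$.

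**Lemma 5.** Every finite walk in $H$ is traced by a path in $B$.

*Proof.* Every walk is a segment of a closed walk at vertex 1. So it suffices to trace the walk from 1 given by a word $w\in L_1$.

Put $\sigma^+=\sigma_{\{w\}}$ and $\sigma^-=\sigma_{\overline{L_1}}$. Call a position *strict* if $\sigma^+>\sigma^-$ there. By Lemma 4 some $(v,o)$ is strict. Let $R$ be the set of positions reachable from it by paths of strict positions.

Suppose $R$ contains no exit position. Replace $\sigma^+$ by $\sigma^-$ on $R$. Outside $R$, condition (1) survives because values only decrease. On $R$ it holds because every successor now has value at most its $\sigma^-$-value. This contradicts the leastness of $\sigma^+$.

So a path of strict positions reaches an exit. This exit is $\hat w$, since $\sigma^+=\lambda\le\sigma^-$ at all other exits. The path therefore visits exactly the prefixes of $w$, in order. Let $(u,w')$ be one of its positions, with $w=w'w''$, with $s=1\cdot w'$, and with letter $a$ at $w'$. Then $w''\in L_s$, so
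$$\tau(u,a,L_s)\ge\tau(u,a,\{w''\})>\tau(u,a,\overline{L_s}).$$
Thus $s$ is a track of $u$. ∎

### Doubling

Say that $P\subseteq V$ *realises* $\beta(Z)$ if every finite walk in $\beta(Z)$ is traced by a path inside $P$.

In that case some strongly connected component of $P$ realises $\beta(Z)$. Otherwise, choose for each component a walk that it cannot trace, join these into one closed walk in $\beta(Z)$, and repeat that walk sufficiently often. A tracing path changes component fewer than $|P|$ times. So it traces a whole repetition inside one component, a contradiction.

Let $\Lambda(h)$ be the set of nodes $v$ such that every dag path from the root to $v$ contains $h$. We need three properties.

1. *Every edge entering $\Lambda(h)$ from outside is a dag edge ending at $h$.* For dag edges this follows from the definition. A back edge ending in $\Lambda(h)$ starts in $\Lambda(h)$, by Fact 2.
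2. *If $h'\in\Lambda(h)\setminus\{h\}$, then $\Lambda(h')\subsetneq\Lambda(h)$.* The inclusion is immediate, and $h\notin\Lambda(h')$ by acyclicity of the dag.
3. *Every strongly connected set $K$ lies in $\Lambda(h')$ for some $h'\in K$.* Take for $h'$ the first element of $K$ in a topological order of the dag, and apply property 1.

**Lemma 6.** If $P$ realises $\beta(Z)$ and $|Z|+8r\le\varepsilon n$, then $P$ contains $2^r$ disjoint cycles.

*Proof.* For $r=0$, the set $P$ contains arbitrarily long paths, hence a cycle.

For $r>0$, choose $h$ with $\Lambda(h)$ minimal such that $P\cap\Lambda(h)$ realises $\beta(Z')$ for some $Z'\supseteq Z$ with $|Z'|\le|Z|+8$. The root is a candidate, so $h$ exists. By induction, $P\cap\Lambda(h)$ contains $2^{r-1}$ disjoint cycles.

Let $Z''$ be $Z$ together with the tracks of $h$. Paths tracing walks in $\beta(Z'')$ avoid $h$. Hence some strongly connected $K\subseteq P\setminus\{h\}$ realises $\beta(Z'')$.

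By property 1, $K$ is contained in $\Lambda(h)$ or disjoint from it. By properties 2 and 3, containment would contradict the choice of $h$. So $K$ is disjoint from $\Lambda(h)$, and by induction it contains another $2^{r-1}$ disjoint cycles. ∎

By Lemma 5 we may take $P=V$, $Z=\emptyset$ and $r=\lfloor\varepsilon n/8\rfloor$. This proves Theorem A. ∎

## 5. The upper bound in Theorem C

Let $C$ be a parity circuit with $n$ nodes, $n$ large. Renumber its priorities to lie in $\{1,\dots,d\}$ with $d\le2n$. Put
$$m=\lfloor(\log_2n)^{1/4}\rfloor-1,\qquad k=\lfloor\log_m n\rfloor=O(\log n/\log\log n).$$

We build an acyclic game in which both players claim to hold a progress measure. The sum of two such measures would decrease at every move. The game stores a compressed description of this sum, consisting of $O(k)$ records of $O(\log n)$ bits each.

### Tables and records

Order $\mathbb Z^d$ lexicographically as before. For $u\in\mathbb Z^d$ define:

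- $\operatorname{lev}(u)$, the highest index of a nonzero coordinate, with $\operatorname{lev}(0)=0$;
- $\operatorname{lead}(u)$, the vector that keeps only that coordinate;
- $\operatorname{sl}(u)=\operatorname{sgn}(u)\cdot\operatorname{lev}(u)$, the signed level.

The map lead is monotone, preserves sign, and commutes with $|_p$. If $u$ is supported on odd coordinates and $u'$ on even ones, then

$$\operatorname{lead}(u+u')=\operatorname{lead}(\operatorname{lead}u+\operatorname{lead}u'),\qquad \operatorname{sgn}(u+u')=\operatorname{sgn}(\operatorname{sl}u+\operatorname{sl}u').\tag2$$

The *vectors of* ∃ are the elements of $\{0,\dots,n\}^d$ supported on odd coordinates. Those of ∀ are supported on even coordinates.

Consider a list $(P_0,\dots,P_m,a,a')$ of one player's vectors that all agree on the coordinates $\ge p$, with $a$ and $a'$ between $P_0$ and $P_m$ (so $P_0\le a,a'\le P_m$). The matrix of the leads of their pairwise differences is called a *$p$-table* of that player.

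Zeroing all coordinates that do not occur in a table preserves the table. So there are $n^{O(m^3)}$ tables, and they can be enumerated in that time.

Take a table of ∃ coming from $(P_0,\dots,P_m,a,a')$ and a table of ∀ coming from $(Q_0,\dots,Q_m,b,b')$. Put $c=a+b$ and $c'=a'+b'$, and call the vectors $z_{ij}=P_i+Q_j$ *pivots*. By (2), the tables determine the leads of all differences among these vectors. For a binary relation π on index pairs, let

$$\operatorname{score}(\pi)=\sum_{(ij,\,i'j')\in\pi}\Big(\operatorname{sl}(P_i-P_{i'})+\operatorname{sl}(Q_j-Q_{j'})+\tfrac12\Big).$$

By (2), a summand is positive if $z_{ij}\ge z_{i'j'}$ and negative otherwise. So **the score is uniquely maximised by the true relation** $\{(ij,i'j'):z_{ij}\ge z_{i'j'}\}$. The sum of the $P$-terms is ∃'s *share* of the score, and the sum of the $Q$-terms is ∀'s.

The *record of $c$* has a public part and one part for each player. The public part consists of:

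- the true relation π;
- indices $i^-j^-$ of a greatest pivot $z^-\le c$ and $i^+j^+$ of a least pivot $z^+\ge c$, with ties broken by a fixed rule;
- the *level* $p=\min\big(\operatorname{lev}(c-z^-),\operatorname{lev}(c-z^+)\big)$.

The part of ∃ consists of:

- her share of $\operatorname{score}(\pi)$;
- the two vectors $\operatorname{lead}(a-P_{i^\pm})|_p$;
- a *flag*, raised iff $p\ge1$ and no $P_i$ agrees with $a$ on all coordinates $\ge p$.

The part of ∀ is symmetric. The record of $c'$ is defined in the same way, using $a'$ and $b'$. A *record* is any tuple arising like this. Since $2^{(m+1)^4}\le n$, there are $n^{O(1)}$ records.

If $p\ge1$, some flag is raised. Indeed, the vectors agreeing with $c$ on the coordinates $\ge p$ form an interval that contains $c$ but neither $z^-$ nor $z^+$. So it contains no pivot, whereas two lowered flags would provide one.

The *stamp* of the record is the tuple
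$$\Big(-\operatorname{score}(\pi),\ \ \#\{ij:z_{ij}\le c\},\ \ \operatorname{lead}(c-z^-),\ \ \operatorname{lead}(c-z^+)\Big).$$
It is determined by the record. Stamps are compared lexicographically from the left.

A player's table *matches* a record if recomputing that player's part, from the table and the stored public part and using $a$ (respectively $b$), gives the stored part.

**Lemma 7.** Suppose two tables, one for each player, match a record $r$ of level $p$. Suppose also that $c'<c$ and $\operatorname{lev}(c-c')\ge p$. Then the record of $c'$ for these tables has a smaller stamp than $r$.

*Proof.* The relation π stored in $r$ has the same score for these tables as in $r$. If π is not their true relation, the new score is larger and we are done.

Suppose π is the true relation, and let $z^\pm$ be the pivots with the stored indices. By matching and (2), the vectors $\operatorname{lead}(c-z^\pm)|_p$ are the last two entries of the stamp of $r$. The truncation has no effect: either $p=0$, or both entries are nonzero. Hence either $z^-=c=z^+$, or $z^-<c<z^+$ and, according to π, no pivot lies strictly between $z^-$ and $z^+$. So $r$ has the stamp and level of the record of $c$ for the present tables.

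The second entry for $c'$ is at most that for $c$. If they are equal, then $z^-\le c'<c<z^+$, and the third entry does not increase because lead is monotone. If that entry is equal too, then $z^-<c'$, and the fourth entry does not increase. If all entries were equal, $c$ and $c'$ would agree on all coordinates $\ge p$, contrary to assumption. ∎

### The acyclic game

A position is $(v;r_1,\dots,r_t)$, where $v$ is a node of $C$ and the records have levels $p_1>\dots>p_t$. Put $p_0=d+1$. Play starts at the start node with no records.

A player with more than $k$ raised flags loses; if both have, say that ∃ loses. Otherwise, if $v$ is an input, its value decides the play. Otherwise one of the following rounds is played. A player with no legal choice loses.

**Extension, if $p_t>0$.** Each player in turn submits a $p_t$-table. The record of $c$ is appended.

**Move, if $p_t=0$.**

1. The owner of $v$ chooses a successor $v'$.
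2. Each player announces the lead δ of a difference of two of that player's vectors, with $\delta|_{\Omega(v)}\le0$. The inequality must be strict for ∃ if $\Omega(v)$ is odd, and for ∀ if it is even.
3. The sum of the announcements is negative. Let $q$ be its level, and let $i$ satisfy $p_{i-1}>q\ge p_i$.
4. Each player submits a $p_{i-1}$-table that matches $r_i$ and in which $\operatorname{lead}(a'-a)$, respectively $\operatorname{lead}(b'-b)$, is the announced vector.
5. The next position is $(v';r_1,\dots,r_{i-1},r')$, where $r'$ is the record of $c'$.

Compare sequences of stamps lexicographically, counting a proper extension as smaller. Every round decreases the sequence, by Lemma 7. So the game is acyclic.

Every record of positive level has a raised flag, so positions have at most $2k+1$ records. The game can therefore be constructed in time $n^{O(k+m^3)}=n^{O(\log n/\log\log n)}$. Reading ∃'s choices as ∨-gates and ∀'s as ∧-gates makes it a monotone circuit.

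### Correctness

Suppose ∃ wins $C$ on some input. Let $a(\cdot)$ be a measure on her winning region as in Fact 3. Let $A(v,p)$ be the set of its values that agree with $a(v)$ on the coordinates $\ge p$.

For each such set $A$, fix evenly spaced elements $\min A=P_0\le\dots\le P_m=\max A$, allowing repetitions. Any interval containing none of them contains at most $|A|/m$ elements of $A$.

Player ∃ moves according to her measure and announces $\operatorname{lead}(a(v')-a(v))$. This is legal by (1). When asked for a $p$-table, she uses the chosen elements of $A(v,p)$, together with $a(v)$ and $a(v')$. In an extension she uses $a(v)$ twice. In a move, $a(v')\in A(v,p_{i-1})$ because $q<p_{i-1}$.

She maintains the following invariant: $v$ is in her winning region, and each $r_j$ is matched by her table for $A(v,p_{j-1})$ and $a(v)$. A newly created record satisfies this by construction. Her part of $r_j$ depends on $v$ only through $a(v)|_{p_j}$, which a move leaves unchanged for $j<i$. So the retained records satisfy it too.

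She is therefore never stuck and never reaches a false input. If her flag in $r_j$ is raised, then $|A(v,p_j)|\le|A(v,p_{j-1})|/m$. These sets are nested, nonempty and of size at most $n$, so she has at most $k$ raised flags. Hence she wins the acyclic game.

The argument for ∀ is symmetric, so the two circuits are equivalent. ∎

## 6. The lower bound in Theorem C

In this section $k$ is a large integer and
$$m=k^4,\qquad h=m^k,\qquad r=\lfloor k/21\rfloor,\qquad N=h^{20r}.$$
Consider the complete $m$-ary tree of depth $k$. It has $h$ leaves and at most $2h$ nodes. Let $x$ and $y$ range over the assignments of a number in $[h]$ to each non-root node. A *rectangle* is a product set of pairs $(x,y)$.

### A lemma on rectangles

**Lemma 8.** Suppose that for each tree node $s$ the set of all pairs $(x,y)$ is covered by at most $N$ rectangles, each carrying a number called its *time*. Let $T_s(x,y)$ be the least time of a rectangle for $s$ containing $(x,y)$. Then it is impossible that

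$$T_t(x,y)<T_s(x,y)\iff x_c\le y_c\tag3$$

for all $x,y$, all nodes $s$, all children $c$ of $s$, and all $t$ in the subtree rooted at $c$.

*Proof.* We use two observations.

*(a) Every nonempty rectangle $X\times Y$ contains a rectangle $X'\times Y'$ on which $T_s$ is constant, with $|X'|\ge|X|/N$ and $|Y'|\ge|Y|/N$.*

Go through the rectangles for $s$ in order of time. If the current one has fewer than $|X|/N$ undeleted rows in $X$, delete those rows. Otherwise, if it has fewer than $|Y|/N$ undeleted columns in $Y$, delete those columns. Otherwise stop, and take these undeleted rows and columns as $X'$ and $Y'$. We must stop, since otherwise some row and some column would survive and form an uncovered pair.

*(b) Suppose $X'$ and $Y'$ have density greater than $2(3/4)^{m/2}$, and $s$ is not a leaf. Then $s$ has a child $c$ for which at least $h/2$ values are each taken at coordinate $c$ by at least a $1/(2mh)$ fraction of both $X'$ and $Y'$.*

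Call a value *rare* at $c$ if it is taken by a smaller fraction of $X'$. At least half of $X'$ has no rare value at any child of $s$. If at least $m/2$ children had more than $h/4$ rare values, this half would have density at most $(3/4)^{m/2}$. So fewer than $m/2$ children do. The same holds for $Y'$, and any remaining child works.

Now assume (3). Start at the root with the full rectangle. At a node $s$, apply (a) and then (b). Branch over the at least $h/2$ values θ, restrict to $x_c=y_c=\theta$, and continue at $c$. All densities remain at least
$$(2mhN)^{-k}\ge m^{-k^3}>2(3/4)^{m/2},$$
so (b) always applies. We obtain at least $(h/2)^k\ge h^{k-1}$ branches. For each branch, record its leaf $t$, a pair $(x,y)$ in its final rectangle, and a rectangle $R$ attaining $T_t(x,y)$.

There are at most $hN<h^{k-1}$ possibilities for $(t,R)$, so two branches share one. They diverge at some node $s$, with a common $X'\times Y'$, a common child $c$, and values $\theta>\theta'$. Let their pairs be $(x,y)$ and $(x',y')$ respectively. Then $(x,y')$ lies in both $R$ and $X'\times Y'$, so
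$$T_t(x,y')\le T_t(x,y)<T_s(x,y)=T_s(x,y').$$
But $x_c=\theta>\theta'=y'_c$, contradicting (3). ∎

### The hard circuit

Each tree node $s$ has three *stations*: $\mathrm{in}(s)$, $\mathrm{mid}(s)$ and $\mathrm{out}(s)$. There are the following edges, where $c$ ranges over the children of $s$.

- The *plain* edges $\mathrm{in}(s)\to\mathrm{mid}(s)\to\mathrm{out}(s)$, $\mathrm{in}(s)\to\mathrm{in}(c)$ and $\mathrm{out}(c)\to\mathrm{out}(s)$. They are always *open*.
- The *entry* edge $\mathrm{mid}(s)\to\mathrm{in}(c)$, open iff $x_c\le y_c$.
- The *return* edge $\mathrm{out}(c)\to\mathrm{mid}(s)$, open iff $x_c>y_c$.

**Lemma 9.** If $\mathrm{mid}(s)$ is reachable from a station by an open path, then it is reachable by an open path with at most two non-plain edges.

*Proof.* Take a simple open path, and let $t$ be the highest tree node with a station on it. The path cannot contain $\mathrm{out}(t)$, because edges from there lead only to stations of the parent. If it contains $\mathrm{in}(t)$, it starts there, and plain edges suffice.

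Otherwise the only station of $t$ on the path is $\mathrm{mid}(t)$. The part before it, if any, stays in the subtree of one child $c$ and ends at $\mathrm{out}(c)$. The part after it, if any, starts at some $\mathrm{in}(c')$ and stays in that subtree. Both parts can be replaced by plain paths. ∎

Put $3r+1$ *cells* at each station, and fix a cell $v_0$ at $\mathrm{in}(\text{root})$. A *token* is a pair $(v,a)$ of a cell $v$ and a number $a\in[h^4]$. The parity circuit $C_k$ is the following game.

1. ∃ names $a\in[h^4]$. Then ∀ either stops at the input $\xi(a)$ or continues from the token $(v_0,a)$.
2. At a token $(v,a)$, ∀ names a cell $v'$ whose station is a successor of the station of $v$. If this edge is plain, go to step 4.
3. Otherwise the edge belongs to a child $c$, say of depth $i$. Player ∃ names $\theta\in[h]$ and ∀ names $\theta'\in[h]$. If the values $x_c=\theta$, $y_c=\theta'$ would make the edge closed, play stops at the input $\zeta(v,a,v',\theta,\theta')$. Otherwise play passes a node of priority $2(k-i)h+2\theta$ for an entry edge, or $2(k-i)h+2\theta-1$ for a return edge.
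4. ∃ names $a'\in[h^4]$. Then ∀ either stops at the input $\xi(v,a,v',a')$ or continues with step 2 from $(v',a')$.

All other priorities are 0. The circuit has $h^{O(1)}$ nodes.

Let α map cells to $[h^4]$; we identify α with its graph, a set of tokens. Let χ be a *colouring*: it gives each token $(v,a)$ either the colour ⊤ or a *pointer* to a cell at a successor station of the station of $v$. Each token has at most $m^2$ possible colours. Define input vectors $I^+(x,\alpha)$ and $I^-(y,\chi)$ as follows.

| Input | equals 1 in $I^+(x,\alpha)$ iff | equals 0 in $I^-(y,\chi)$ iff |
|---|---|---|
| $\xi(a)$ | $\alpha(v_0)=a$ | $\chi(v_0,a)=\top$ |
| $\xi(v,a,v',a')$ | $\alpha(v)=a$ and $\alpha(v')=a'$ | $\chi(v,a)=v'$ and $\chi(v',a')=\top$ |
| $\zeta(v,a,v',\theta,\theta')$ | $\alpha(v)=a$ and $x_c=\theta$ | $\chi(v,a)=v'$ and $y_c=\theta'$ |

**Lemma 10.** $C_k$ accepts every $I^+(x,\alpha)$ and rejects every $I^-(y,\chi)$.

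*Proof.* On $I^+(x,\alpha)$, let ∃ name the values given by α and $x$. Every input reached is then 1. On $I^-(y,\chi)$, let ∀ stop when the proposed token has colour ⊤, follow the pointers otherwise, and name the values given by $y$. He is never stuck, and every input reached is 0.

In an infinite play, let $s$ be the highest tree node with a station visited infinitely often. That station must be $\mathrm{mid}(s)$. Eventually the play consists of excursions from $\mathrm{mid}(s)$, each using the entry edge and the return edge of one child $c$. These two priorities exceed all others in the excursion.

Under ∃'s strategy both edges use $\theta=x_c$, so the even entry priority is the larger. Under ∀'s strategy the entry uses some $\theta\le y_c$ and the return uses some $\theta>y_c$, so the odd return priority is the larger. ∎

### From gates to rectangles

Suppose a monotone circuit of fan-in 2, with at most $h^r$ gates including inputs, computes the same function as $C_k$. Number its gates topologically, with the output last. We shall contradict Lemma 8.

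A *term* is a set of tokens with distinct cells. A *pattern* $(K,\rho)$ is a term $K$ with $|K|\le r$, together with a colouring ρ of its tokens. There are at most $h^2$ cells, hence at most $h^{7r}$ patterns.

**Cores.** Fix $x$. Process the gates in order, deleting some maps α along the way. At gate $g$, let $A_g$ be the set of undeleted α for which $g$ is 1 on $I^+(x,\alpha)$.

A term $K$ with $|K|\le r$ is a *core* of $(g,x)$ if, for every set $Z$ of at most $h^3$ tokens disjoint from $K$, some $\alpha\in A_g$ contains $K$ and avoids $Z$. Delete all $\alpha\in A_g$ that contain no core.

For each non-core $K$ fix a set $Z_K$ witnessing this. A deleted α contains a token of $Z_\emptyset$. This token forms a non-core $K_1$, so α also contains a token of $Z_{K_1}$, and so on. After $r+1$ steps, α contains one of at most $h^{3(r+1)}$ fixed terms of size $r+1$. So each gate deletes at most a fraction $h^{-(r+1)}$ of all maps, and at most $1/h$ is deleted in total.

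A set of $h^3$ tokens meets at most a fraction $1/h$ of all maps. By Lemma 10, $\emptyset$ is therefore a core of the output gate.

**Heavy patterns.** Fix $y$, and colour the tokens independently and uniformly. Again process the gates in order. At $g$, let $B_g$ be the set of undeleted χ for which $g$ is 0 on $I^-(y,\chi)$.

A pattern is *heavy* for $(g,y)$ if the members of $B_g$ extending it have total probability at least $e^{-h}$. Delete all $\chi\in B_g$ that extend a pattern that is not heavy.

The total deleted probability is at most $h^{8r}e^{-h}<1/2$. By Lemma 10, the empty pattern is heavy for the output gate.

Define the rectangle
$$R(g,K,\rho)=\{x:K\text{ is a core of }(g,x)\}\times\{y:(K,\rho)\text{ is heavy for }(g,y)\}.$$

**Safety.** View a colouring of a term as a partial colouring of cells. Call it *$s$-safe at $(x,y)$* if $v_0$ is not coloured ⊤ and every pointer $v\mapsto v'$ in it satisfies three conditions:

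- it follows an open edge;
- $v'$ is not coloured ⊤;
- $\mathrm{mid}(s)$ is reachable from the station of $v'$ by a possibly empty open path.

Safety is preserved under restriction.

**Lemma 11.** Let $(x,y)\in R(g,K,\rho)$, with ρ being $s$-safe at $(x,y)$. Suppose there is a nonempty open path from $\mathrm{mid}(s)$ to $\mathrm{mid}(t)$. Then $(x,y)\in R(g',K',\rho')$ for some $g'<g$ and some pattern $(K',\rho')$ that is $t$-safe at $(x,y)$.

*Proof.* First, ρ extends to a $t$-safe colouring of any term $K^+\supseteq K$ with $|K^+|\le3r$. Suppose a new cell is $v_0$ or is the target of a pointer of ρ. Its station has a nonempty open path to $\mathrm{mid}(t)$. Let it point to a cell at the next station of this path that does not occur in $K^+$; such a cell exists because stations have $3r+1$ cells. Colour all other new cells ⊤.

Next choose $\alpha_1,\dots,\alpha_{h^2}\in A_g$ containing $K$, and sets $D_j\subseteq\alpha_j\setminus K$, as follows.

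- If $g$ is an ∧- or ∨-gate, then $\alpha_j$ contains a core of each predecessor that it makes true, because it was not deleted there. Choose one for each such predecessor, and let $D_j$ be their union minus $K$.
- If $g$ is an input, let $D_j$ consist of the tokens of $\alpha_j\setminus K$ at the at most two cells that the input refers to.
- If $g$ is a constant, let $D_j=\emptyset$.

In every case $|D_j|\le2r$. Since $K$ is a core and $2rh^2\le h^3$, we can choose each $\alpha_j$ to avoid all earlier $D_i$. The sets $D_j$ are then pairwise disjoint.

Extend ρ to a $t$-safe colouring $\rho_j$ of $K\cup D_j$. A random χ agrees with $\rho_j$ on $D_j$ with probability at least $m^{-4r}\ge1/h$, independently for different $j$. It fails for all $j$ with probability at most $(1-1/h)^{h^2}<e^{-h}$. Since $(K,\rho)$ is heavy, some $\chi\in B_g$ extends some $\rho_j$.

The gate $g$ is 1 on $I^+(x,\alpha_j)$ and 0 on $I^-(y,\chi)$, so it is not a constant. It is not an input either: by the table, $\rho_j$ would then colour $v_0$ with ⊤, point to a cell coloured ⊤, or point along a closed edge.

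So some predecessor $g'$ is also 1 on $I^+(x,\alpha_j)$ and 0 on $I^-(y,\chi)$. Let $K'\subseteq K\cup D_j$ be its chosen core, and let $\rho'$ be the restriction of $\rho_j$ to $K'$. This pattern is $t$-safe. It is heavy for $(g',y)$, because $\chi\in B_{g'}$ extends it and was not deleted. ∎

### Conclusion

Let $T_s(x,y)$ be the least $g$ such that $(x,y)\in R(g,K,\rho)$ for some pattern that is $s$-safe at $(x,y)$. The output gate with the empty pattern shows that this is defined.

Let $t$ lie in the subtree of a child $c$ of $s$. If $x_c\le y_c$, there is an open path from $\mathrm{mid}(s)$ to $\mathrm{mid}(t)$, so $T_t<T_s$ by Lemma 11. If $x_c>y_c$, there is an open path from $\mathrm{mid}(t)$ to $\mathrm{mid}(s)$, so $T_s<T_t$. Thus (3) holds.

By Lemma 9, whenever a pattern is $s$-safe at $(x,y)$, this is guaranteed by the values of $x$ and $y$ on at most $3r$ coordinates. As the rectangles for $s$, take the sets $R(g,K,\rho)$ restricted to values on at most $3r$ coordinates that guarantee $s$-safety of ρ, with time $g$. They cover all pairs and define exactly $T_s$. Their number is at most $h^r\cdot h^{7r}\cdot h^{12r}=N$. This contradicts Lemma 8.

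So $C_k$ requires more than $h^{\lfloor k/21\rfloor}$ gates, where $h=k^{4k}$. Given $n$, take the largest $k$ for which $C_k$ has at most $n$ nodes. Then $h=n^{\Theta(1)}$ and $k=\Theta(\log n/\log\log n)$. This completes the proof of Theorem C. ∎

## 7. Proof of Theorem B

### Upper bound

Let $G$ be a parity formula of size $n$. For each node $v$, build a parity circuit $C_v$ describing the play from $v$ up to the first modal or atomic node.

Its nodes are the pairs $(u,p)$ such that this part of the play can reach $u$ with $p$ as the largest priority of a state seen so far, including $u$. Put $p=-1$ if no state has been seen. Owners, priorities and edges are inherited from $G$. Pairs with $u$ modal or atomic are inputs.

Each $C_v$ has at most $n(n+1)$ nodes. Use Theorem C to replace it by an equivalent monotone circuit $C'_v$ of fan-in 2.

Form $G'$ from the circuits $C'_v$, with the output of the circuit for the initial node of $G$ as its initial node.

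- Replace each atomic input by its atom.
- Replace each modal input $(u,p)$ by a node $[u,p]$ carrying the modality of $u$. Its successor is the output of $C'_{u'}$, where $u'$ is the successor of $u$.
- If the cluster of $u$ contains states, make $[u,p]$ a state. Give it priority $p$ if $p$ is the priority of a state in that cluster, and the least such priority otherwise.

There are no other states. A path from $[u,p]$ to $[w,q]$ in $G'$ yields a path from $u$ to $w$ in $G$. Hence every cycle of $G'$ contains a state. Moreover, the priorities in any cluster of $G'$ all occur in one cluster of $G$, so the index does not increase. All states are modal, so $G'$ is strongly guarded. The construction takes time $n^{O(\log n/\log\log n)}$.

For equivalence, fix a Kripke structure and a positional winning strategy of ∃ for $G$. From a winning position $(v,s)$, consider the inputs of $C_v$ that plays following her strategy can reach. She wins $C_v$ when exactly these inputs are 1. So in $C'_v$ she can force the play to one of them, unless she wins outright. At modal nodes she copies her strategy.

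Each resulting play of $G'$ is thus accompanied by a play of $G$ that follows her strategy, and she wins it if it is finite. If it is infinite, the accompanying play eventually stays in one cluster. From then on each $[u,p]$ carries the largest priority of the corresponding segment, or the cluster's least priority if the segment has no state. So both plays have the same largest priority occurring infinitely often.

The argument for ∀ is dual. Hence $G'\equiv G$.

### Lower bound

By Theorem C it suffices to prove the following lemma. Reducing the out-degree of a parity circuit to 2 increases its size only quadratically.

**Lemma 12.** Let a parity circuit $C$ of out-degree at most 2 compute a nonconstant function $f$ of its $\ell$ input variables. There is a parity formula Φ of size $O(|C|)$, with one proposition letter, such that any guarded equivalent of Φ of size $N$ yields a monotone circuit for $f$ of size $O(N^4\ell^2)$.

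*Proof.* The initial node of Φ is a □-node $X$ with an odd priority above all priorities of $C$. Its successor is the start node of $C$. Replace the $e$-th input of $C$ by $D_e$, where
$$D_1=\Diamond(\mathsf{hub}\wedge X),\qquad D_{e+1}=\Diamond(\neg\mathsf{hub}\wedge D_e).$$

Let the template Γ be the path $1\to2\to\dots\to\ell$, with root $o=1$. For $u\in\{0,1\}^\ell$ put $U(u)=\{e:u_e=0\}$. From the root of $\Gamma(U(u);i,j)$, the node $D_e$ leads to $(X,t_i)$ if $u_e=1$, and to $(X,t_j)$ if $u_e=0$.

Declare $U(u)$ good when $f(u)=1$. Then Φ holds at every $t_j$ in $\mathbb S$, by induction on $j$: in the copy chosen by ∀, player ∃ follows a winning strategy for $C$ on input $u$.

If $f(u)=0$, then $U(u)$ is bad. Player ∀ always chooses the new copy and follows his winning strategy for $C$. He either wins inside $C$ or returns to $(X,t_j)$ infinitely often.

Let $B$ be a guarded equivalent of Φ of size $N$. By Lemma 4 and the definition of θ,
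$$f(u)=1\iff \sigma_{U(u)}(v,o)\le\theta(v)\ \text{ for all nodes }v\text{ of }B.\tag4$$
We build a monotone circuit for each test in (4) with $\theta(v)\ne\infty$. The other tests are trivially true.

Since $B$ is guarded and Γ is acyclic, the graph of positions is acyclic. It has $O(N\ell)$ vertices and out-degree at most 2. For a position $z$ and an initial segment $J$ of $W$, use a gate $(z,J)$ that tests whether $\sigma_{U(u)}(z)\in J$.

- If $z$ is not an exit position, then (1) holds with equality. So the gate is the disjunction (at ∃'s positions) or conjunction (at ∀'s) of the gates $(z',\operatorname{lift}_{\Omega(z)}^{-1}J)$ over the successors $z'$.
- If $z=(w,\hat e)$, the value is $\lambda(w)$ when $u_e=1$ and $\lambda'(w)\ge\lambda(w)$ when $u_e=0$. So the gate is $0$, $1$ or $u_e$.

It remains to count the segments $J$ that arise from $\{a:a\le\theta(v)\}$. Consider a composition of $j$ lifts whose largest priority is $p$. It preserves the coordinates above $p$, adds a constant at most $j$ to coordinate $p$, and sets the lower coordinates to constants. The corresponding preimage is therefore
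$$\{a\ne\infty:\ a|_p+c\,e_p\le\theta(v)|_p\}\qquad\text{for some }0\le c\le j+1.$$
There are $O(N)$ choices for $p$, and $j=O(N\ell)$. So $O(N^2\ell)$ segments arise. Multiplying by the number of positions and the number of tests gives $O(N^4\ell^2)$ gates. ∎

This proves Theorem B for parity formulas. Fact 1 transfers both size bounds to tidy formulas. ∎
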